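\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\depth}{\mathrm{depth}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\lcs}{\mathrm{lcs}}
\newcommand{\parent}{\mathrm{parent}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\near}{\mathrm{near}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\LA}{\mathrm{LA}}
\newcommand{\LCEPP}{\mathrm{LCE}_{\mathit{PP}}}
\newcommand{\LCEPT}{\mathrm{LCE}_{\mathit{PT}}}
\newcommand{\LCETT}{\mathrm{LCE}_{\mathit{TT}}}

\begin{document}
\title{Faster Longest Common Extensions in Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A longest common extension (LCE) query on an edge-labeled rooted tree asks how far two downward walks can go while spelling the same string. Bille, Gawrychowski, G{\o}rtz, Landau, and Weimann introduced three such queries, in which both walks, one walk, or neither walk is prescribed. We improve their bounds for all three. For a trie with $n$ nodes we obtain the following deterministic data structures.
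\begin{itemize}
\item Path-path queries take $O(1)$ time, down from $O(\log^* n)$, with linear space and preprocessing time.
\item Path-tree queries take $O(\log\log n)$ time, down from $O((\log\log n)^2)$, with linear space and preprocessing time. This matches the known lower bound.
\item Tree-tree queries take $O(n/\tau)$ time with $O(n+\tau^2)$ space, down from $O(n\tau)$ space, for every $1\le\tau\le n$. In linear space the query time thus drops from $O(n)$ to $O(\sqrt n)$.
\end{itemize}
We also prove that tree-tree LCE is equivalent to set disjointness up to polylogarithmic factors. Through this equivalence, a recent data structure of Alman and Vassilevska Williams saves a further polynomial factor in space when the query time is a small power of $n$.
\end{abstract}

\section{Introduction}

An LCE query on a string specifies two positions and asks for the length of the longest common prefix of the suffixes that start there. Such queries drive many string algorithms, approximate matching being the classic example~\cite{LV89}. They can be answered in constant time after linear preprocessing~\cite{Farach97,BFC00}, and over small alphabets even after sublinear preprocessing~\cite{KK19}.

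On a labeled tree the direction of reading matters. Upward extensions are as easy as extensions in a string, because a tree has only $n$ upward strings that end at the root and their suffix tree can be built in linear time~\cite{Shibuya03}. They are used, for example, to compute runs in a trie~\cite{SNIBT}. Downward extensions are harder, since there may be $\Theta(n^2)$ distinct strings that end at leaves. They were studied by Bille, Gawrychowski, G{\o}rtz, Landau, and Weimann~\cite{BGGLW}, whose bounds are, as far as we know, still the best available.

\paragraph{Tree LCE Problems.}
The input is a rooted tree $T$ with $n$ nodes and one character on each edge. We write $T(v)$ for the subtree of $v$, and $v\leadsto w$ for the path from $v$ down to a node $w\in T(v)$. The queries are as follows.
\begin{itemize}
\item $\LCEPP(v_1,w_1,v_2,w_2)$, the \emph{path-path} query, asks for the longest common prefix of the strings spelled by $v_1\leadsto w_1$ and $v_2\leadsto w_2$.
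\item $\LCEPT(v_1,w_1,v_2)$, the \emph{path-tree} query, asks for the longest prefix of $v_1\leadsto w_1$ that is also spelled by some path going down from $v_2$.
\item $\LCETT(v_1,v_2)$, the \emph{tree-tree} query, asks for a longest string spelled both by a path going down from $v_1$ and by a path going down from $v_2$.
\end{itemize}
An answer consists of its length and the lower endpoints of its two occurrences. We keep the setting of~\cite{BGGLW}. The tree is a \emph{trie}, that is, the edges from a node to its children have distinct labels. The labels can be sorted in linear time, so we take them to be integers in $[1,n]$. The model is the word RAM with words of $\Theta(\log n)$ bits.

\paragraph{Our Results.}
The table compares our bounds with the earlier ones. Our three structures are deterministic and their query times hold in the worst case.
\begin{center}
\begin{tabular}{l|cc|ccl}
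 & \multicolumn{2}{c|}{Bille et al.~\cite{BGGLW}} & \multicolumn{3}{c}{This paper}\\
 & space & query time & space & query time & \\ \hline
$\LCEPP$ & $O(n)$ & $O(\log^* n)$ & $O(n)$ & $O(1)$ & Theorem~\ref{thm:pp}\\
$\LCEPT$ & $O(n)$ & $O((\log\log n)^2)$ & $O(n)$ & $O(\log\log n)$ & Theorem~\ref{thm:pt}\\
$\LCETT$ & $O(n\tau)$ & $O(n/\tau)$ & $O(n+\tau^2)$ & $O(n/\tau)$ & Theorem~\ref{thm:tt}
\end{tabular}
\end{center}
The first two structures are built in $O(n)$ time and are optimal. For path-tree queries, optimality follows from the $\Omega(\log\log n)$ lower bound for space $n\log^{O(1)}n$ that Bille et al.\ derived from the predecessor lower bound of P\u{a}tra\c{s}cu and Thorup~\cite{PT06}.

For tree-tree queries, Bille et al.\ gave a reduction from set disjointness (which they call set intersection). On sets of total size $n$, that problem has a classical solution with $O(n+n^2/t^2)$ space and $O(t)$ query time~\cite{CP10}, whereas their tree-tree structure needs $O(n^2/t)$ space. Theorem~\ref{thm:tt} removes this gap without losing any logarithmic factor.

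The classical trade-off was conjectured to be optimal~\cite{GKLP17}, but for small $t$ it is beaten by combining a result of Alman and Vassilevska Williams~\cite{AV26} with a known universe reduction~\cite{GLP19}. We therefore also give a black-box reduction from tree-tree LCE to set disjointness (Theorem~\ref{thm:equiv}), which shows that the two problems have the same trade-off up to polylogarithmic factors. In particular, for $t\le n^{1/43}$ we obtain $\tilde O(n^2/t^{15/7})$ space with $\tilde O(t)$ query time (Corollary~\ref{cor:beyond}), where $\tilde O$ hides polylogarithmic factors. We prove no lower bound for tree-tree queries. Determining their exact trade-off amounts to determining that of set disjointness, which is open.

From~\cite{BGGLW} we take difference covers for trees, the idea of contracting the tree along them, and a simple $O(n\log n)$-space structure. Path-tree queries resemble the unrooted LCP queries of Cole, Gottlieb, and Lewenstein~\cite{CGL04} (see also~\cite{KR25}), and we borrow their idea of following a heavy path and then making one predecessor search. Their $O(\log\log n)$ bound relies on first preprocessing the pattern in time linear in its length, which we cannot afford.

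\paragraph{Applications.}
Store a set of strings in a trie with $n$ nodes, where $n$ may be far smaller than their total length. By Theorem~\ref{thm:pp}, $O(n)$ words now suffice to find the longest common prefix or the lexicographic order of any two substrings in constant time. This was previously achieved by a generalized suffix tree, whose size is proportional to the total length. By repeating the query as in~\cite{LV89}, the first $k$ mismatches between two paths are found in $O(k)$ time.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, and we assume that $n$ exceeds a suitable constant. Children are ordered by label. We identify a path $P$ with the string it spells, and write $|P|$ for its length and $P[i..j]$ for its subpath from the $i$-th to the $j$-th edge. We say that $P$ is \emph{readable} from $v$ if some path $v\leadsto z$ spells $P$. In a trie the node $z$ is unique.

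The ancestor of $v$ at depth $d$ is denoted $\LA(v,d)$. It is found in constant time after linear preprocessing~\cite{BFC04}, so any subpath of a given path is available in constant time.

\paragraph{Common suffixes.}
Let $\str(v)$ be the string on the path from the root to $v$, and let $\lcs(u,v)$ be the length of the longest common suffix of $\str(u)$ and $\str(v)$. The \emph{colexicographic order} sorts the nodes by the reversals of these strings. Shibuya's algorithm~\cite{Shibuya03} builds the compacted trie of the reversals in $O(n)$ time. This yields the colexicographic order and, by nearest common ancestor queries~\cite{BFC00}, any value $\lcs(u,v)$ in constant time. For all nodes $u,v,w$,
\begin{equation}\label{eq:lcs}
\lcs(u,w)\ge\min\{\lcs(u,v),\lcs(v,w)\},\quad\text{with equality if $u\le v\le w$ colexicographically.}
\end{equation}
We use two consequences. First, for a given $L$, one sweep over the order assigns \emph{names} from $[1,n]$ to all paths of length $L$, with equal names exactly for equal strings. Second, if nonempty sets $Y\subseteq Z$ are listed in this order, two sweeps find for every $z\in Z$ a node $y\in Y$ maximizing $\lcs(z,y)$, in $O(|Z|)$ total time.

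\paragraph{Standard tools.}
All of the following are deterministic.
\begin{itemize}
\item \emph{Dictionaries.} A set of $N\le n^{O(1)}$ keys of $O(\log n)$ bits can be stored with associated values in $O(N)$ space and $O(N\log n)$ time, so that lookups take constant time~\cite{HMP01}.
\item \emph{Predecessor search.} A set of $O(n)$ keys of $O(\log n)$ bits can be preprocessed in $O(n)$ time so that predecessors and successors are found in $O(\log\log n)$ time. To do so, radix sort the keys, put every $\lceil\log n\rceil^2$-th one into an $x$-fast trie~\cite{Willard83} that uses the dictionary above, and finish each query by binary search. In particular, the child of a node with a given label is found in $O(\log\log n)$ time.
\item \emph{Range maxima.} A matrix can be preprocessed in time and space linear in its size, so that a largest entry of any rectangle is found in constant time~\cite{YA10}.
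\end{itemize}

\section{Difference Covers and Contracted Trees}

We use the difference covers of Bille et al.\ in a form that moves down the tree instead of up.

\begin{lemma}[{after \cite[Lemma 1]{BGGLW}}]\label{lem:cover}
For $1\le x\le n$ we can choose in $O(n)$ time a set of \emph{$x$-marked} nonnegative integers with the following properties. At most $2n/x$ nodes have an $x$-marked depth. An integer $\delta$ is $x$-marked if and only if $\delta+x^2$ is. Given $\delta_1,\delta_2\ge0$, we can compute in constant time a number $d\in[0,x^2)$ such that $\delta_1+d$ and $\delta_2+d$ are both $x$-marked.
\end{lemma}

\begin{proof}
Let $r_1$ be the least frequent value in $[0,x)$ of $\depth(v)\bmod x$, and let $r_2$ be the least frequent value of $\lfloor\depth(v)/x\rfloor\bmod x$. Mark $\delta$ if $\delta\equiv r_1$ or $\lfloor\delta/x\rfloor\equiv r_2\pmod x$. The first two properties are immediate. For the third, take $d=d_1+xd_2$, where $d_1=(r_1-\delta_1)\bmod x$ and $d_2=(r_2-\lfloor(\delta_2+d_1)/x\rfloor)\bmod x$.
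\end{proof}

A node is $x$-marked if its depth is. For $L\ge1$, let $T/L$ be the following tree on the nodes of $T$ and one new root. A node $z$ of depth at least $L$ is a child of its $L$-th ancestor $u$, and the edge is labeled with the name of $u\leadsto z$. Every other node is attached to the new root with a private label from $(n,2n]$. Then $T/L$ is a trie and is built in $O(n)$ time. A path of $T$ of length $kL$ becomes a path of $T/L$ of length $k$ with the same endpoints, whose edges stand for its \emph{chunks} of length $L$.

Let $T_x$ be the restriction of $T/x^2$ to its root and the $x$-marked nodes. It has $O(n/x)$ nodes, and it contains the whole subtree in $T/x^2$ of each marked node. We equip every auxiliary trie with the tools of Section~\ref{sec:prelim}, renaming its labels first if necessary.

\begin{lemma}\label{lem:split}
A path-path or path-tree query in $T$ reduces in constant time to one query of the same kind in $T_x$ and two queries of the same kind in $T$ with paths of length at most $x^2$.
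\end{lemma}

\begin{proof}
Let $v_1,v_2$ be the starting nodes and let $\ell$ be the length of the given path, or of the shorter of the two. Take $d$ from Lemma~\ref{lem:cover} for the depths of $v_1$ and $v_2$, and query the first $\min\{d,\ell\}$ edges. This settles the query unless $d<\ell$ and all $d$ edges match. In that case we have reached two marked nodes, so a query in $T_x$ tells us how many of the next $\lfloor(\ell-d)/x^2\rfloor$ chunks match completely and where they lead. From there fewer than $x^2$ further edges can match, and one more short query finds them.
\end{proof}

\section{Path-Path LCE}

Our goal in this section is constant query time.

\begin{theorem}\label{thm:pp}
A trie with $n$ nodes can be preprocessed deterministically in $O(n)$ time and space so that path-path LCE queries take $O(1)$ time.
\end{theorem}

The difficulty lies in short paths. We would like to pack such a path into a word, but a single label may already fill one. We therefore replace labels by small colors, which are meaningful only among edges that are preceded by similar strings. The part of a query on which the colors cannot be trusted will turn out to occur in one explicit string of linear length.

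\begin{lemma}\label{lem:ppshort}
Let $b=O(\sqrt{\log n})$. A trie with $O(n)$ nodes can be preprocessed in $O(n)$ time so that path-path queries on paths of length at most $b$ take $O(1)$ time.
\end{lemma}

\begin{proof}
Identify each edge with its lower endpoint. List the edges in the colexicographic order of their upper endpoints, breaking ties arbitrarily, and cut the list into blocks of $b$ edges (the last may be shorter). Within each block, number the distinct labels by integers from $[1,b]$, and call the number of its label the \emph{color} of an edge. Two edges of one block have equal colors if and only if they have equal labels.

The \emph{anchor} of a block is the upper endpoint of its first edge. For an edge $z$, consider the anchors of its own block and of the next block, if there is one. Let $a(z)$ be the one that has the larger $\lcs$ with $\parent(z)$, and put
\[
\lambda(z)=\min\{b,\ \lcs(\parent(z),a(z))\}.
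\]
If an edge $z'$ lies in a different block from $z$, then one of these two anchors lies between $\parent(z)$ and $\parent(z')$ in the colexicographic order. By~\eqref{eq:lcs},
\begin{equation}\label{eq:block}
z,z'\text{ lie in different blocks}\quad\Longrightarrow\quad\lambda(z)\ge\min\{b,\ \lcs(\parent(z),\parent(z'))\}.
\end{equation}

Form a string $W$ by concatenating, over all blocks, the last $\min\{b,\depth(a)\}$ characters of $\str(a)$, where $a$ is the anchor. There are $O(n/b)$ blocks, so $|W|=O(n)$, and we preprocess $W$ for constant-time string LCE queries~\cite{Farach97,BFC00}. Each edge $z$ stores the position in $W$ where the piece of $a(z)$ ends. Each node stores a \emph{signature}, which lists the color and the value of $\lambda$ for each of the (at most) $b$ nearest edges above it. A signature has $O(b\log(b+1))=o(\log n)$ bits and is obtained from the signature of the parent in constant time. All of this takes $O(n)$ time.

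Consider a query. After truncating the longer path, we have paths $P$ and $P'$ of the same length $\ell\le b$, with edges $z_1,\dots,z_\ell$ and $z'_1,\dots,z'_\ell$ from top to bottom. Assume $\ell\ge1$. Position $j$ is \emph{anchored} in $P$ if $\lambda(z_j)\ge j-1$. In that case $P[1..j-1]$ is a suffix of $\str(a(z_j))$, so it occurs in $W$ at a known position. Position $1$ is always anchored. Let $h$ and $h'$ be the last anchored positions in $P$ and $P'$, and let $g=\min\{h,h'\}$.

We know occurrences in $W$ of $P[1..h-1]$ and $P'[1..h'-1]$, and hence of their prefixes of length $g-1$. One string LCE query therefore finds the first mismatch before position $g$, if there is one. If there is none, we compare the labels at position $g$ directly.

Suppose that these also agree, and assume by symmetry that $g=h$. Take any $j>g$ with $P[1..j-1]=P'[1..j-1]$. Position $j$ is not anchored in $P$, so
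\[
\lambda(z_j)<j-1\le\min\{b,\ \lcs(\parent(z_j),\parent(z'_j))\}.
\]
By~\eqref{eq:block}, the edges $z_j$ and $z'_j$ lie in the same block, so their labels agree if and only if their colors do. By induction on $j$, the first mismatch of $P$ and $P'$ is the first position after $g$ at which the colors differ, and there is no mismatch if there is no such position.

This position and the numbers $h,h'$ depend only on $\ell$ and on the signatures of the two lower endpoints. We read them from a table of size $n^{o(1)}$, which is filled in $n^{o(1)}$ time.
\end{proof}

For long paths we use a known structure, which sorts all paths whose length is a power of two. Bille et al.\ note that a similar result follows from~\cite{BGIT13}.

\begin{lemma}[{\cite[Lemma 2]{BGGLW}}]\label{lem:pplong}
A trie with $m$ nodes can be preprocessed in $O(m\log m)$ time and space so that path-path queries take $O(1)$ time.
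\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:pp}]
Let $x=\lceil\log n\rceil$ and $b=\lceil\sqrt x\rceil$. Apply Lemma~\ref{lem:pplong} to $T_x$, and apply Lemma~\ref{lem:ppshort} to $T/b^i$ for $i=0,1,2,3$. This takes $O(n)$ time and space. By Lemma~\ref{lem:split}, it remains to handle two paths of $T$ of equal length at most $x^2\le b^4$.

We proceed in rounds $i=3,2,1,0$. At the start of round $i$ the paths have length at most $b^{i+1}$, so each contains at most $b$ complete chunks of length $b^i$. One query in $T/b^i$ finds the first pair of chunks that differ. We continue with that pair or, if all chunks agree, with the remainders of the paths after their last complete chunks. In both cases the new length is at most $b^i$. In round $0$ the chunks are single edges, so we obtain the exact answer.
\end{proof}

From now on we can compare any two paths lexicographically in constant time.

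\section{Path-Tree LCE}

We next match the lower bound for path-tree queries.

\begin{theorem}\label{thm:pt}
A trie with $n$ nodes can be preprocessed deterministically in $O(n)$ time and space so that path-tree LCE queries take $O(\log\log n)$ time.
\end{theorem}

We write a query as $(P,v)$, where $P$ is the path and $v$ is the node from which it is read. Among a lexicographically sorted set of strings, the longest common prefix with $P$ is attained by the predecessor or the successor of $P$. The strings $v\leadsto y$ for $y\in T(v)$ are sorted by the preorder of $y$. Hence binary search with Theorem~\ref{thm:pp} answers $(P,v)$ in $O(1+\log|T(v)|)$ time. We call this a \emph{direct search}.

We also use heavy paths~\cite{ST83}. The \emph{heavy} child of a node is one fixed child with the largest subtree. A node that is not a heavy child is a \emph{head}. Each node has $O(\log n)$ heads among its ancestors. A \emph{heavy step} for $(P,v)$ compares $P$ with the heavy path that goes from $v$ down to a leaf, moves to the end of the common prefix, and looks for the child labeled with the next character of $P$. It takes $O(\log\log n)$ time, and it either answers the query or arrives at a head after reading a nonempty prefix of $P$.

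\begin{lemma}\label{lem:ptshort}
Let $b=\log^{O(1)}n$. A trie with $n$ nodes can be preprocessed in $O(n)$ time so that path-tree queries with $|P|\le b$ take $O(\log\log n)$ time.
\end{lemma}

\begin{proof}
Put $s=(b+1)^2\lceil\log n\rceil$. A node is \emph{big} if its subtree has more than $s$ nodes, and \emph{small} otherwise. A direct search from a small node takes $O(\log\log n)$ time, so we may assume that big nodes exist.

The last big node on the heavy path of a big head has no big child. These last nodes therefore have disjoint subtrees, and so there are at most $n/s$ big heads. Let $Y$ be the set of big nodes at distance at most $b$ from the head of their own heavy path. Then $|Y|\le(b+1)n/s$. Moreover, $Y$ contains every big node that lies at most $b$ edges below any head.

At most $(b+1)^2n/s\le n/\log n$ paths of length at most $b$ end in $Y$. We sort them by comparisons in $O(n)$ time and give them ranks, with equal ranks exactly for equal strings. Let $\rho(y,k)$ be the rank of the path of length $k$ that ends at $y\in Y$. For each such path $u\leadsto y$ we insert the key $(u,\rho(y,k))$ with value $y$ into a dictionary. Finally, every node $z$ of the trie stores a node $\near(z)\in Y$ that maximizes $\lcs(z,\cdot)$. The total time is $O(n)$.

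Let $c$ be a big head, let $k\le|P|\le b$, and let $z$ be the lower endpoint of $P[1..k]$. We claim that $P[1..k]$ leads from $c$ to a big node if and only if $\lcs(z,\near(z))\ge k$ and the dictionary contains $(c,\rho(\near(z),k))$. Indeed, suppose it leads to a big node $y$. Then $y\in Y$ and $\lcs(z,y)\ge k$, so $\lcs(z,\near(z))\ge k$. Thus $\rho(\near(z),k)=\rho(y,k)$ and the key is present. Conversely, if both conditions hold, the value of the key is a big node $y$ such that $c\leadsto y$ spells $P[1..k]$. So the test takes constant time and returns $y$.

To answer a query, make a heavy step. Suppose it arrives at a head $c$, and let $P$ now denote the unread part of the path. If $c$ is small, we finish by direct search. Otherwise, since ancestors of big nodes are big, binary search on $k$ with the above test finds the last big node reached while reading $P$ from $c$. This takes $O(\log b)$ time. We then look up the child for the next character of $P$, if any. If this child exists, it is small, and we finish by direct search.
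\end{proof}

For long paths we may spend polylogarithmic space per node. The idea is to determine first, up to a factor of two, how far the mismatch is from the \emph{end} of $P$. After that a single predecessor search is enough.

\begin{lemma}\label{lem:ptlong}
A trie with $O(n/\log^2n)$ nodes can be preprocessed in $O(n)$ time so that all path-tree queries take $O(\log\log n)$ time.
\end{lemma}

\begin{proof}
Call a path \emph{canonical} if it starts at a head or its length is a power of two. Each node is the lower endpoint of $O(\log n)$ canonical paths, so there are $O(n/\log n)$ of them. We sort them lexicographically in $O(n)$ time and assign ranks in this order, with equal ranks for equal strings. Each node stores the ranks of the paths of lengths $1,2,4,\dots$ that end at it. For every canonical path $u\leadsto y$, we insert the key $(u,\rank(u\leadsto y))$ with value $y$ into a dictionary and into a predecessor structure. Keys are compared by their first component first.

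We can now decide in constant time whether a nonempty path $R$ is readable from a node $v$, and find the node reached. Let $2^i\le|R|<2^{i+1}$. One lookup reads the prefix of $R$ of length $2^i$ from $v$. If it succeeds with node $y$, a second lookup reads the suffix of $R$ of length $2^i$ from $\LA(y,\depth(v)+|R|-2^i)$. The path $R$ is readable exactly when both lookups succeed.

Consider a query $(P,v)$ with $|P|=\ell$, and let $p$ be the length of the answer. One test detects whether $p=\ell$. If $p<\ell$, define $j$ by $2^j\le\ell-p<2^{j+1}$. This is the smallest $j\ge0$ such that the prefix of $P$ of length
\[
q=\max\{0,\ \ell-2^{j+1}+1\}
\]
is readable from $v$. Since $j\le\log\ell$, binary search finds it with $O(\log\log n)$ tests. We have
\[
q\le p<q+2^j\qquad\text{and}\qquad p+2^j\le\ell .
\]
Read $P[1..q]$ and make a heavy step. Unless this answers the query, we arrive at a head $c$ after reading $P[1..q']$, where $q<q'\le p$. The subpath $Q=P[q'+1..q'+2^j]$ exists because $q'+2^j\le\ell$, and it contains position $p+1$ because $p<q'+2^j$. It therefore suffices to answer $(Q,c)$.

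The length of $Q$ is a power of two, so we know its rank. Every path that starts at $c$ is canonical. Hence the predecessor and the successor of $(c,\rank(Q))$, as far as their first component is $c$, give the lexicographic neighbors of $Q$ among the strings readable from $c$. We compare $Q$ with both by Theorem~\ref{thm:pp} and return the longer common prefix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pt}]
Let $x=\lceil\log n\rceil^2$. Apply Lemma~\ref{lem:ptlong} to $T_x$ and Lemma~\ref{lem:ptshort} to $T$ with $b=x^2$. By Lemma~\ref{lem:split}, every query reduces to three queries to these structures.
\end{proof}

\section{Tree-Tree LCE}

Both results of this section work one level at a time. Let $D(v,k)$ be the set of descendants of $v$ at distance exactly $k$. A \emph{$k$-match} for $v_1,v_2$ is a pair $(y_1,y_2)\in D(v_1,k)\times D(v_2,k)$ with $\lcs(y_1,y_2)\ge k$. Such a pair exists if and only if $\LCETT(v_1,v_2)$ has length at least $k$. The advantage of this formulation is that $\lcs(y_1,y_2)$ does not depend on the query nodes.

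The \emph{level order} sorts the nodes by depth and then by preorder. Each set $D(v,k)$ is an interval of this order, and its endpoints can be found in constant time after linear preprocessing, as follows. In the Euler tour of $T$, link every position to the next position whose depth is greater by one. Consecutive depths in the tour differ by one, so $k$ links lead from the first visit of $v$ to the first subsequent visit of a node of depth $\depth(v)+k$. Following them is one level ancestor query in the forest of links. If the node reached exists and lies in $T(v)$, it is the first node of $D(v,k)$. Otherwise $D(v,k)$ is empty. The last node is found symmetrically.

\subsection{Equivalence with Set Disjointness}

In the \emph{set disjointness} problem we preprocess a family of sets of total size at most $N$, and a query asks whether two of its members are disjoint. Bille et al.~\cite[Theorem 4]{BGGLW} reduce this problem to tree-tree queries in a trie with $O(N)$ nodes. We prove the converse, using the standard decomposition behind range trees~\cite{Bentley80}.

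\begin{theorem}\label{thm:equiv}
Suppose that set disjointness has a data structure with space $s(N)$ and query time $q(N)\ge1$. Then tree-tree LCE on a trie with $n$ nodes has a data structure with space $O(N+s(N))$ and query time $O(q(N)\log^5n)$, where $N=\Theta(n\log^3n)$.
\end{theorem}

\begin{proof}
Arrange the nodes of $T$ in a balanced binary search tree according to the colexicographic order. Let $A(y)$ consist of $y$ and its $O(\log n)$ ancestors in the search tree. For any $y_1,y_2$, their nearest common ancestor in the search tree lies between them. So by~\eqref{eq:lcs}, we have $\lcs(y_1,y_2)\ge k$ if and only if some $\mu\in A(y_1)\cap A(y_2)$ satisfies $\lcs(y_1,\mu)\ge k$ and $\lcs(y_2,\mu)\ge k$. For an interval $I$ of the level order, define
\[
U(I,k)=\{\mu:\ \mu\in A(y)\text{ and }\lcs(y,\mu)\ge k\text{ for some }y\in I\}.
\]
Then $I_1\times I_2$ contains a pair with $\lcs$ at least $k$ if and only if $U(I_1,k)$ and $U(I_2,k)$ intersect.

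For each dyadic interval $J$ of the level order, list the pairs $(\mu,\lcs(y,\mu))$ with $y\in J$ and $\mu\in A(y)$ by decreasing second component. For each dyadic interval of each list, create the set of first components occurring in it. The lists have total length $O(n\log^2n)$, and the sets have total size $O(n\log^3n)$. We store the lists and build the set disjointness structure on the sets.

An interval $I$ is a union of $O(\log n)$ dyadic intervals. In each of their lists, the pairs with second component at least $k$ form a prefix, which is found by binary search and is a union of $O(\log n)$ dyadic intervals of the list. Thus $U(I,k)$ is a union of $O(\log^2n)$ stored sets, and $O(\log^4n)$ disjointness queries decide whether $U(I_1,k)$ and $U(I_2,k)$ intersect. Binary search on $k$, with $I_i=D(v_i,k)$, gives the length of the answer after $O(\log n)$ such decisions. Another $O(\log n)$ decisions, which repeatedly halve $I_1$ and then $I_2$, give its endpoints.
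\end{proof}

To apply the reduction we need the following result of Alman and Vassilevska Williams~\cite[Theorem 3]{AV26}. If $m\ge d^{18}$, then an $m\times d$ matrix and a $d\times m$ matrix with polynomially bounded integer entries can be preprocessed in $O(m^2/d^{0.063})$ time and space, after which any entry of their product is computed in $O(d^{0.437})$ time. The step from this result to general set disjointness is the universe reduction of Goldstein, Lewenstein, and Porat~\cite{GLP19}. We repeat it to obtain explicit exponents.

\begin{corollary}\label{cor:beyond}
For $1\le t\le n^{1/43}$, tree-tree LCE has a data structure with space $\tilde O(n^2/t^{15/7})$ and query time $\tilde O(t)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:equiv}, it suffices to prove the same bounds for set disjointness with total size $N\ge n$. Let $r=t^{8/7}$. If one of the queried sets has at most $t$ elements, we look each of them up in the other set, using a dictionary. For pairs in which one set has more than $t$ elements and the other has more than $r$, we tabulate the answers in $O(N^2/(tr))=O(N^2/t^{15/7})$ space.

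There remain at most $m=\lceil N/t\rceil$ sets, with sizes in $(t,r]$. Let $d=\lceil2r^2\rceil$. A random function into $[1,d]$ maps two disjoint such sets to disjoint images with probability at least $1/2$. By a union bound, there are $O(\log N)$ functions such that any two of the sets are disjoint if and only if their images under one of the functions are disjoint. For each function, apply the quoted result to the $m\times d$ incidence matrix of the images, padded with zero rows, and its transpose. This is allowed because $td^{18}=O(t^{295/7})=o(N)$. An entry of the product is zero exactly when two images are disjoint. Since $d^{0.437}=O(t)$ and $d^{0.063}\ge t^{1/7}$, the space is $O(N^2\log N/t^{15/7})$ and the query time is $O(t\log N)$.
\end{proof}

\subsection{The Time-Space Trade-Off}

We finish with a direct construction that covers the whole range and has no logarithmic overhead. For $\tau<\sqrt n$, the bounds stated in the introduction follow from the case $\tau=\sqrt n$.

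\begin{theorem}\label{thm:tt}
For $\sqrt n\le\tau\le n$, a trie with $n$ nodes can be preprocessed deterministically in $O(n\tau)$ time into a structure of size $O(\tau^2)$ that answers tree-tree LCE queries in $O(n/\tau)$ time.
\end{theorem}

We first need a constant-time readability test in linear space. It uses Karp--Rabin fingerprints~\cite{KR87}, chosen deterministically by counting collisions.

\begin{lemma}\label{lem:read}
In $O(n^{5/4})$ time we can build a structure of size $O(n)$ that, given a path $P$ and a node $v$, decides in $O(1)$ time whether $P$ is readable from $v$, and if so returns the node reached.
\end{lemma}

\begin{proof}
Let $b=\lceil n^{1/8}\rceil$. It suffices to handle paths of length at most $b$ in each of the tries $T/b^i$ for $i=0,\dots,7$. Indeed, we can write $|P|<b^8$ in base $b$ and read the pieces of $P$ that correspond to the digits one after another. Fix one of these tries, and let all notation refer to it. It has $n+1$ nodes and its labels are at most $2n$.

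Find a prime $p\in(2n,4n]$ by sieving. For $\beta\in[1,b^2]$ and a node $z$ with $\str(z)=c_1\cdots c_\delta$, put $\phi_\beta(z)=\sum_i c_i\beta^{\delta-i}\bmod p$. The initial \emph{key} of $z$ is the pair $(\delta,\LA(z,\max\{0,\delta-b\}))$. If distinct nodes $z,z'$ have the same initial key, their strings have equal length and differ only within the last $b$ positions. Then $\phi_\beta(z)-\phi_\beta(z')$ is a nonzero polynomial in $\beta$ of degree less than $b$ modulo $p$, so it vanishes for fewer than $b$ of the $b^2$ values of $\beta$.

By averaging, if $C>0$ pairs of nodes currently have equal keys, then for some $\beta$, appending $\phi_\beta$ to all keys leaves fewer than $C/b$ such pairs. We find this $\beta$ in $O(nb^2)$ time by trying every value and radix sorting. Initially $C\le n^2\le b^{16}$, so all keys are distinct after at most $16$ rounds. We store the nodes in a dictionary under their final keys. For each chosen $\beta$ we also store all values $\phi_\beta(z)$ and the powers $\beta^0,\dots,\beta^b$ modulo $p$.

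Let $P=u\leadsto w$ have length $k\le b$. If $P$ leads from $v$ to a node $z$, then $\depth(z)=\depth(v)+k$, the ancestor in the key of $z$ is also an ancestor of $v$, and
\[
\phi_\beta(z)\equiv(\phi_\beta(v)-\phi_\beta(u))\beta^k+\phi_\beta(w)\pmod p.
\]
So we can compute in constant time the key that $z$ must have, and look it up. We accept the node $z$ that we find only if $z\in D(v,k)$ and $\lcs(z,w)\ge k$.
\end{proof}

Put $t=\lceil n/\tau\rceil$, so that $n/t\le\tau$ and $t^2=O(n)$. To test one level we will cut it into blocks and precompute the best match between each pair of blocks. A plain binary search over the levels would then lose a logarithmic factor. We avoid this by observing that the early probes of a binary search need not be placed precisely. They can be moved to marked levels, where there are fewer nodes and smaller blocks are affordable.

\paragraph{The data structure.}
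For $x\le t$, let $\Lambda_x$ be the list of the $x$-marked nodes in level order. We use these lists for $x=t$ and for all powers of two $x\le t$. Their total length is $O(n)$, and a dictionary gives the position of a node in a list. If $\depth(v)+k$ is $x$-marked, then $D(v,k)$ is an interval of $\Lambda_x$ that we can locate in constant time. Besides the lists and Lemma~\ref{lem:read}, we store the following. Every maximum is stored with a pair of nodes attaining it, and every matrix is preprocessed for range maxima.
\begin{enumerate}
\item For each power of two $x\le t$, cut $\Lambda_x$ into blocks of $\lceil t/\sqrt x\rceil$ nodes. There are $O(\tau/\sqrt x)$ blocks. For blocks $B,B'$ we store
\[
A_x[B,B']=\max\{\lcs(y,y'):\ y\in B,\ y'\in B'\}.
\]
These matrices have total size $\sum_xO(\tau^2/x)=O(\tau^2)$.
\item For each pair $y,y'\in\Lambda_t$ we store the length $M[y,y']$ of $\LCETT(y,y')$ and its endpoints. There are $O(\tau^2)$ such pairs.
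\item Cut $\Lambda_t$ into blocks of $t$ nodes. There are $O(n/t^2)$ blocks. For blocks $B,B'$ and each $0\le k<t^2$ we store
\[
C_k[B,B']=\max\{M[y,y']:\ y\in B,\ y'\in B',\ \lcs(y,y')\ge k\},
\]
where the maximum of the empty set is $-\infty$. These matrices have total size $O(t^2\cdot n^2/t^4)=O(\tau^2)$.
\end{enumerate}

\paragraph{Testing a level.}
Let $x\le t$ be a power of two, and suppose that $\depth(v_1)+k$ and $\depth(v_2)+k$ are $x$-marked. Each of $D(v_1,k)$ and $D(v_2,k)$ consists of a run of complete blocks of $\Lambda_x$ and $O(t/\sqrt x)$ leftover nodes. For each leftover node $y\in D(v_1,k)$, we test by Lemma~\ref{lem:read} whether $v_1\leadsto y$ is readable from $v_2$. We treat the leftover nodes of $D(v_2,k)$ symmetrically. A $k$-match that uses no leftover node exists if and only if the maximum of $A_x$ over the two runs is at least $k$. Thus in $O(t/\sqrt x)$ time we find a $k$-match or learn that there is none.

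\paragraph{Short answers.}
Let $\ell$ be the length of $\LCETT(v_1,v_2)$. We show how to compute $\ell'=\min\{\ell,t^2\}$, together with an $\ell'$-match, in $O(t)$ time. We maintain $\lo\le\ell'<\hi$ and a $\lo$-match, starting from $\lo=0$ and $\hi=t^2+1$. While $\Delta=\hi-\lo\ge2$, let $x$ be the largest power of two with $x^2\le\max\{1,\Delta/4\}$. Note that $x\le t$, and that $x$ never increases, so we can maintain it by halving. Lemma~\ref{lem:cover} gives a level
\[
k=\lo+\lfloor\Delta/2\rfloor+d,\qquad 0\le d<x^2,
\]
for which both $\depth(v_1)+k$ and $\depth(v_2)+k$ are $x$-marked. We test this level, and set $\lo=k$ if there is a match and $\hi=k$ otherwise.

Both $k-\lo$ and $\hi-k$ are at most $3\Delta/4$, so $\lo<k<\hi$ and $\Delta$ shrinks geometrically. Since $x>\sqrt\Delta/4$, the test costs $O(t/\Delta^{1/4})$. Read from the last test to the first, these bounds decrease geometrically, so their sum is $O(t)$.

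\paragraph{Answering queries.}
By Lemma~\ref{lem:cover}, choose $k<t^2$ such that $\depth(v_1)+k$ and $\depth(v_2)+k$ are $t$-marked. If there is a $k$-match, then
\begin{equation}\label{eq:jump}
\ell=k+\max\{M[y_1,y_2]:\ (y_1,y_2)\text{ is a $k$-match for }v_1,v_2\}.
\end{equation}
We split each $D(v_i,k)$ into a run of the blocks of item~3 and $O(t)$ leftover nodes. Since $T$ is a trie, each leftover node belongs to at most one $k$-match, which Lemma~\ref{lem:read} finds, and we look that pair up in $M$. One range maximum query in $C_k$ accounts for all other $k$-matches. So in $O(t)$ time we either evaluate~\eqref{eq:jump}, which also gives the endpoints, or learn that there is no $k$-match. In the latter case $\ell<k<t^2$, and the procedure for short answers finds $\ell$. The query time is $O(t)=O(n/\tau)$.

\paragraph{Construction.}
The lists, their colexicographically sorted copies, the dictionary, and the structure of Lemma~\ref{lem:read} take $O(n^{5/4})$ time. One row of $A_x$ takes $O(n/x)$ time by the two sweeps of Section~\ref{sec:prelim}, so item~1 takes $O(n\tau)$ time in total.

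The procedure for short answers does not use items~2 and~3. We run it on all pairs from $\Lambda_t$ in $O(\tau^2t)=O(n\tau)$ time, which gives every entry of $M$ smaller than $t^2$. Any other entry $M[y,y']$ equals $t^2$ plus the maximum of $M[z,z']$ over the $t^2$-matches $(z,z')$ for $y,y'$. The nodes $z,z'$ are again $t$-marked, and they determine $y,y'$ as their $t^2$-th ancestors. Processing the pairs by decreasing depth of the first node therefore completes $M$ in $O(\tau^2)$ time.

Finally, we enter each value $M[y,y']$ into the matrix $C_k$ with $k=\min\{\lcs(y,y'),t^2-1\}$. Then, for decreasing $k$, we replace $C_k$ by the entrywise maximum of $C_k$ and $C_{k+1}$. This takes $O(\tau^2)$ time, and Theorem~\ref{thm:tt} follows.

\end{document}
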